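\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Gap between Latt\`es maps: an elementary proof]{Uniform gap between Latt\`es maps and conjecture of Bogomolov--Fu--Tschinkel: an elementary proof}
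\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of J.~Poineau. When two elliptic curves are presented as double covers of the projective line with different branch sets, their torsion points have a uniformly bounded number of images in common and, over $\Qbar$, the Arakelov--Zhang pairing of their Latt\`es maps stays uniformly away from zero.

The proof applies the product formula to one algebraic number, attached to a branch point that the curves do not share. It uses N\'eron's local heights and elementary analysis, and its constants are effective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{standard projection} of an elliptic curve $E$ in characteristic~$0$ is a morphism $\pi\colon E\to\PP^1$ of degree~$2$ such that $\pi(-P)=\pi(P)$. Its branch set is $\pi(E[2])$. The purpose of this text is to give an elementary proof of the two main results of J.~Poineau's article~\cite{Poi}. The first was conjectured by F.~Bogomolov, H.~Fu and Yu.~Tschinkel~\cite{BFT}.

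\begin{theointro}[\emph{infra} Corollary~\ref{cor:BFT}]\label{th:A}
There is a constant $M$ such that any two elliptic curves with standard projections $(E_1,\pi_1)$, $(E_2,\pi_2)$ over $\CC$ with $\pi_1(E_1[2])\ne\pi_2(E_2[2])$ satisfy
\[\sharp\big(\pi_1(E_1[\infty])\cap\pi_2(E_2[\infty])\big)\le M.\]
\end{theointro}

The second concerns curves over $\Qbar$. Let $L_i$ be the Latt\`es map defined by $L_i(\pi_i(P))=\pi_i(2P)$, and let $\la L_1,L_2\ra$ be the Arakelov--Zhang pairing, also called the mutual energy.

\begin{theointro}[\emph{infra} Corollary~\ref{cor:gap}]\label{th:B}
There is a constant $m_0>0$ such that $\la L_1,L_2\ra\ge m_0$ for all $(E_1,\pi_1)$, $(E_2,\pi_2)$ over $\Qbar$ with $\pi_1(E_1[2])\ne\pi_2(E_2[2])$.
\end{theointro}

We deduce both from a statement on points of small height, which we prove directly. Let $h_i$ be the canonical height of $L_i$, and let $j_i$ be the $j$-invariant of $E_i$.

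\begin{theointro}[\emph{infra} Theorem~\ref{th:main}]\label{th:C}
There are constants $c>0$ and $M$ such that, for all $(E_1,\pi_1)$, $(E_2,\pi_2)$ over $\Qbar$ with $\pi_1(E_1[2])\ne\pi_2(E_2[2])$,
\[\sharp\big\{s\in\PP^1(\Qbar): h_1(s)+h_2(s)\le c\,\max(1,h(j_1),h(j_2))\big\}\le M.\]
\end{theointro}

All these constants are effectively computable, although we do not compute them.

\subsection{Ingredients}

For Theorems~\ref{th:A} and~\ref{th:C}, we quote only textbook facts about a single elliptic curve: Tate's uniformization and the formulas for N\'eron's local heights. They are stated in Section~\ref{sec:formulas}. For Theorem~\ref{th:B}, we also use the description of $\la L_1,L_2\ra$ as a limit of heights~\cite{PST}.

\subsection{Strategy of the proof of Theorem~\ref{th:C}}

The argument has three steps.

\medskip
\noindent$\blacktriangleright$ \textbf{Step 1: a quadratic relation.}

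Send to infinity a branch point of $\pi_1$ that is not a branch point of $\pi_2$. We may assume that it is $\pi_1(O)$. The function $\pi_2$ then has two simple poles $\pm A$. If $x_1$, $x_2$ are Weierstrass coordinates, a comparison of poles gives
\[x_2(Q+A)+x_2(Q-A)=\kappa\,(x_1(P)-e)(x_1(P)-e')\qquad\text{whenever }\pi_1(P)=\pi_2(Q),\]
with constants $e$, $e'$ and $\kappa\neq0$. The number $\Theta=\kappa^6\Delta_1^2/\Delta_2$, where the $\Delta_i$ are the discriminants, does not depend on the Weierstrass equations.

\medskip
\noindent$\blacktriangleright$ \textbf{Step 2: a local upper bound.}

At each place we may therefore compute $\Theta$ with Tate equations or equations with good reduction. Then $\log|\Delta_i|$ is about $-J_i$, where $J_i$ is about $\log^+|j_i|$. Take a finite subset of $\PP^1$ whose lifts to both curves are well distributed, with a defect measured by a discrepancy~$D$. By counting, we find one point of this set at which $x_2(Q\pm A)$ are not too large and $x_1(P)-e$, $x_1(P)-e'$ are not too small. This bounds $\kappa$ and leads to
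\[\log|\Theta|\le-\tfrac32J_1+J_2+O(D).\]
There is no additive constant, even at the archimedean places. This is because $x_1^2$ has a pole of order~$4$ whereas $x_2$ has a pole of order~$2$.

\medskip
\noindent$\blacktriangleright$ \textbf{Step 3: the product formula.}

Let $H_i$ be the weighted sum of the $J_i$ over all places. It is comparable to $\max(1,h(j_i))$. The product formula for $\Theta$ shows that $\frac32H_1-H_2$ is at most a constant times the total discrepancy. We were free to number the curves so that $H_1\ge H_2$, so the total discrepancy is at least a constant times $H_1$. This is impossible for a large set of points of small height.

\subsection{Other approaches}

The closest works are those of L.~DeMarco, H.~Krieger and H.~Ye~\cite{DKY}, who treat pairs of Legendre curves, and of J.~Poineau~\cite{Poi}. Both bound the mutual energy from below by a height, then by a constant, and finally bound it from above in terms of common small points. In~\cite{Poi}, the first bound comes from the continuity of the energy on a five-dimensional Berkovich space over $\Z[\frac12]$ and from its computation on the central fibre. The second comes from a compactness argument, and the third from estimates of Th.~Gauthier~\cite{Gau}. None of these steps is needed here. We do take from these works the plan of combining local estimates through the product formula. We also take from~\cite{Poi} the idea of sending an unshared branch point to infinity, and the remark that a complex Latt\`es measure is denser near its branch points.

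Theorem~\ref{th:A} can also be derived from much more general results. These include the relative Bogomolov theorem of L.~K\"uhne~\cite{Kuh} and the uniform Mordell--Lang theorem of Z.~Gao, T.~Ge and L.~K\"uhne~\cite{GGK}, whose gap principle has been reproved with globally valued fields by A.~Lin, F.~Lu and J.~W.~Yap~\cite{LLY}. L.~DeMarco and N.~M.~Mavraki~\cite{DM24} gave a proof based on bifurcation measures. The analogous bound for arbitrary rational maps was obtained recently by Z.~Ji and J.~W.~Yap~\cite{JY} and by DeMarco and Mavraki~\cite{DM26}. These proofs rest on Arakelov theory in families or on degeneration arguments. Explicit bounds under hypotheses on the reduction of the curves are given in~\cite{BBH}.

Our way of measuring distribution is not new. Averages of N\'eron functions over differences of points were studied by M.~Hindry and J.~Silverman~\cite{HS} and by N.~Elkies (see \cite[Chapter~VI]{Lang}). M.~Baker and C.~Petsche~\cite{BP} turned them into a discrepancy, and Ch.~Favre and J.~Rivera-Letelier~\cite{FRL} use a similar smoothing argument on $\PP^1$. Section~\ref{sec:disc} proves, by their methods, the simple forms that we need. The relation of Step~1 is a classical form of the addition law. What we believe to be new is the use of $\Theta$ and the asymmetric inequality of Step~2.

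\subsection{Organization of the text}

Sections~\ref{sec:neron} and~\ref{sec:disc} deal with one curve at one place. Section~\ref{sec:local} carries out Steps~1 and~2. Section~\ref{sec:global} carries out Step~3 and deduces Theorems~\ref{th:B} and~\ref{th:A}.

\subsection{Notation}\leavevmode

\noindent$\bullet$ The letter $k$ denotes $\CC$ or an algebraic closure of some $\Q_p$, with its usual absolute value. We set $\eps=1$ if $k=\CC$ and $\eps=0$ otherwise.

\noindent$\bullet$ The constants implied by $O(\cdot)$ and $\ll$ are absolute. In particular they do not depend on $k$, and a term $O(\eps)$ is zero when $k\neq\CC$.

\noindent$\bullet$ For a place $v$ of a number field $K$, we set $n_v=[K_v:\Q_v]/[K:\Q]$. The Weil height is $h(\alpha)=\sum_vn_v\log^+|\alpha|_v$. The N\'eron--Tate height is $\hat h(P)=\frac12\lim4^{-n}h(x(2^nP))$, so that $h_i(\pi_i(P))=2\hat h(P)$.

\noindent$\bullet$ For $t\in\R/\Z$, we write $\|t\|\in[0,\frac12]$ for the distance to $0$, and we set
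\[B(t)=\|t\|^2-\|t\|+\frac16=\sum_{n\ge1}\frac{\cos(2\pi nt)}{\pi^2n^2}.\]

\section{N\'eron functions}\label{sec:neron}

In this section, we recall the classical formulas for an elliptic curve $E$ over $k$ and draw four estimates from them.

\subsection{Classical formulas}\label{sec:formulas}

We choose a \emph{normalized} Weierstrass equation for $E$, a number $J\ge0$ and a homomorphism $t\colon E(k)\to\R/\Z$ as follows.

If $k\ne\CC$ and $|j(E)|\le1$, we take an integral equation with unit discriminant, and we set $J=0$ and $t=0$.

Otherwise, we take Tate's equation \cite[Chapter~V]{Sil}. Then $E(k)=k^*/q^{\Z}$ with $0<|q|<1$, and
\begin{equation}\label{eq:tate}
x(u)=\sum_{n\in\Z}\frac{q^nu}{(1-q^nu)^2}-2\sum_{n\ge1}\frac{nq^n}{1-q^n},\qquad \Delta=q\prod_{n\ge1}(1-q^n)^{24}.
\end{equation}
We set $J=-\log|q|$ and $t(u)=\log|u|/\log|q|$. If $k=\CC$, we require that $q=e^{2i\pi\tau}$ with $|\tau|\ge1$ and $|\operatorname{Re}\tau|\le\frac12$, so that $J=2\pi\operatorname{Im}\tau\ge\pi\sqrt3$. We then identify $E(\CC)$ with the flat torus $\CC/(\Z+\tau\Z)$ through $u=e^{2i\pi z}$, and we write $d(P)$ for the distance from $P$ to $O$.

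The product for $\Delta$ and the expansion $j=q^{-1}+744+\cdots$ give, in all cases,
\begin{equation}\label{eq:J}
J\ge5\eps,\qquad \big|\log|\Delta|+J\big|\le\eps/2,\qquad J=\log^+|j(E)|+O(\eps).
\end{equation}

The N\'eron function $\lambda\colon E(k)\setminus\{O\}\to\R$ is even and does not depend on the equation. We use the following properties. See \cite[Chapter~VI, \S\S1--4 and Exercise~6.3]{Sil}, and \cite[Chapter~II, \S5]{Lang} for (N3).

\begin{enumerate}[(N1)]
\item In the case of good reduction, $\lambda=\frac12\log^+|x|$. In the Tate case, for $|q|<|u|\le1$,
\[\lambda(u)=\frac J2B(t(u))-\log|1-u|-\sum_{n\ge1}\log\big|(1-q^nu)(1-q^n/u)\big|.\]
\item If $P$, $Q$, $P+Q$ and $P-Q$ are different from $O$, then
\[\log|x(P)-x(Q)|=2\lambda(P)+2\lambda(Q)-\lambda(P+Q)-\lambda(P-Q)+\tfrac16\log|\Delta|.\]
\item If $k=\CC$ and $\mu$ is the Haar probability measure, then $\nabla^2\lambda=2\pi(\mu-\delta_O)$ and $\int\lambda\dd\mu=0$.
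\item If $E$ and $P\ne O$ are defined over a number field, then $\hat h(P)=\sum_vn_v\lambda_v(P)$, and almost all terms vanish.
\end{enumerate}

\subsection{Estimates}

\begin{nota}
With $x$ taken from the normalized equation, set $\rho(P)=\frac12\log^+|x(P)|$ for $P\ne O$, and $\rho(O)=+\infty$.
\end{nota}

\begin{lemm}\label{lem:est}
Let $P,Q\in E(k)$.
\begin{enumerate}[\upshape i)]
\item If $P\ne O$, then $\lambda(P)=\frac J2B(t(P))+\rho(P)+O(\eps)$.
\item If $P\ne O$ and $k=\CC$, then $|x(P)|=(2\pi d(P))^{-2}+O(1)$.
\item We have $\min(\rho(P),\rho(Q))\le\rho(P-Q)+O(\eps)$.
\item If $P,Q\ne O$, then $\log|x(P)-x(Q)|\ge-J\|t(P)\|-\rho(P+Q)-\rho(P-Q)-O(\eps)$.
\end{enumerate}
\end{lemm}

\begin{proof}
i) Only the Tate case needs an argument. Replacing $P$ by $-P$ if necessary, we may represent it by $u$ with $|q|^{1/2}\le|u|\le1$. The series in (N1) is then $O(\eps)$. By~\eqref{eq:tate}, the difference $x(P)-u/(1-u)^2$ has absolute value less than~$1$ if $k\ne\CC$, and is $O(1)$ if $k=\CC$. Hence $\rho(P)=-\log|1-u|+O(\eps)$.

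ii) Write the same $u$ as $e^{2i\pi z}$, with $|\operatorname{Re}z|\le\frac12$ and $0\le\operatorname{Im}z\le\frac12\operatorname{Im}\tau$. Then
\[u/(1-u)^2=-(2\sin\pi z)^{-2}=-(2\pi z)^{-2}+O(1).\]
Moreover, either $d(P)=|z|$ or both numbers are at least $\sqrt3/4$.

iii) If $k\ne\CC$, the sets $\{\rho\ge s\}$ for $s>0$ are subgroups, as they form the filtration of the formal group. If $k=\CC$, then ii) gives $\rho=\log^+(1/d)+O(1)$, and we apply the triangle inequality.

iv) We may assume that $P\ne\pm Q$. For $a,b\in\R/\Z$, we have
\[2B(a)+2B(b)-B(a+b)-B(a-b)=\tfrac13-2\min(\|a\|,\|b\|),\]
as one sees by reducing to $0\le a\le b\le\frac12$ and expanding. Now substitute i) in (N2), and use $\rho\ge0$ and $\log|\Delta|=-J+O(\eps)$.
\end{proof}

\section{Discrepancy of a finite set}\label{sec:disc}

In this section, we keep the curve $E$ over $k$ and count the points of a finite set that lie in certain regions. Let $Z\subset E(k)$ have $N$ elements, and let $\sigma$ be the uniform probability measure on $Z$.

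\begin{defi}
The \emph{discrepancy} of $Z$ is
\[D=D(Z)=\frac1{N^2}\sum_{\substack{P,Q\in Z\\P\ne Q}}\lambda(P-Q)+\frac J{\sqrt N}.\]
\end{defi}

\subsection{The complex case}

\begin{lemm}\label{lem:discs}
There is an absolute constant $N_0\ge400$ with the following property. If $k=\CC$ and $N\ge N_0$, then $D\ge1/\sqrt N$, and every closed disc $U\subset E(\CC)$ of radius $r\in[2/N,1]$ satisfies
\[r^2/J\ll\sigma(U)+\sqrt D\qquad\text{and}\qquad\sigma(U)\ll r^2+\sqrt D.\]
\end{lemm}

\begin{proof}
Fix once and for all a smooth radial probability density supported in the unit disc, and let $m$ be its rescaling to the disc of radius $1/N$. Set $\nu=\sigma*m$ and $\lambda'=\lambda*m*m$. By (N3), for every $z_0$, the function $\lambda(z)-\pi|z-z_0|^2/(2\operatorname{Im}\tau)$ is superharmonic on $\CC$. Hence $\lambda'\le\lambda+O(N^{-2})$. By Lemma~\ref{lem:est}, i) and ii), we also have $\lambda'(O)\le J/12+\log N+O(1)$. Since $J\ge5$, for $N_0$ large enough we obtain
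\[I:=\frac1{N^2}\sum_{P,Q\in Z}\lambda'(P-Q)\le D-\frac J{\sqrt N}+O\Big(\frac{J+\log N}N\Big)\le D-\frac1{\sqrt N}.\]

The smooth function $g=\lambda*\nu$ satisfies $\nabla^2g=2\pi(\mu-\nu)$, $\int g\dd\mu=0$ and $\int g\dd\nu=I$. For a Lipschitz function $\varphi$ on the torus, Green's formula reads
\[\int\varphi\dd(\nu-\mu)=\frac1{2\pi}\int\nabla\varphi\cdot\nabla g,\]
the last integral being taken with respect to area. The choice $\varphi=g$ gives $I=\frac1{2\pi}\|\nabla g\|_2^2\ge0$, so $D\ge1/\sqrt N$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:CS}
\Big|\int\varphi*m\dd\sigma-\int\varphi\dd\mu\Big|=\Big|\int\varphi\dd(\nu-\mu)\Big|\le\|\nabla\varphi\|_2\sqrt D.
\end{equation}

Let $\varphi_s$ be the function of the distance to the centre of $U$ that equals $1$ on $[0,s]$, is affine on $[s,2s]$ and vanishes beyond. Then $\|\nabla\varphi_s\|_2\ll1$ and $\varphi_{r/4}*m\le\mathbf 1_U\le\varphi_{2r}*m$. As $\int\varphi_{r/4}\dd\mu\gg r^2/J$ and $\int\varphi_{2r}\dd\mu\ll r^2$, both estimates follow from~\eqref{eq:CS}.
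\end{proof}

\subsection{The general case}

\begin{lemm}\label{lem:count}
Let $k$ be arbitrary and $N\ge N_0$. Then $D\ge0$. Moreover, there is an absolute constant $c_1>0$ such that, with $T=c_1(D+\eps)$:
\begin{enumerate}[\upshape i)]
\item for every $A\in E(k)$, at most $N/400$ points $P\in Z$ satisfy $\rho(P-A)>T$;
\item at least $N/50$ points $P\in Z$ satisfy $J\|t(P)\|\le J/50+T$.
\end{enumerate}
\end{lemm}

\begin{proof}
Set $\sigma_n=\int e^{2i\pi nt}\dd\sigma$, and consider the nonnegative numbers
\[V=\frac1{N^2}\sum_{P\ne Q}\rho(P-Q),\qquad W=\frac1{N^2}\sum_{P,Q}B(t(P)-t(Q))=\sum_{n\ge1}\frac{|\sigma_n|^2}{\pi^2n^2},\]
where $P$ and $Q$ run through $Z$. The diagonal terms contribute $1/(6N)$ to $W$, so Lemma~\ref{lem:est}, i) gives
\begin{equation}\label{eq:VW}
V+\tfrac12JW\le D+O(\eps).
\end{equation}
This shows that $D\ge0$ if $k\ne\CC$. For $k=\CC$, this is part of Lemma~\ref{lem:discs}.

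i) Consider any $n>N/400$ points of $Z$. Then $n\ge2$, and two of these points, $P\neq Q$, satisfy
\[\rho(P-Q)\le\frac{N^2V}{n(n-1)}\ll D+\eps.\]
By Lemma~\ref{lem:est}, iii), one of $\rho(P-A)$ and $\rho(Q-A)$ is at most $T$, provided that $c_1$ is large enough.

ii) Let $p(s)$ be the proportion of points $P\in Z$ with $\|t(P)\|\le s$. In the orthonormal basis $(2\sin2\pi ns)_{n\ge1}$ of $L^2([0,\frac12])$, the function $p(s)-2s$ has coefficients $\operatorname{Re}(\sigma_n)/(\pi n)$. Therefore
\[\int_0^{1/2}(p(s)-2s)^2\dd s\le W.\]
If $p(\frac1{50})\ge\frac1{50}$, we are done. Otherwise $2s-p(s)\ge2s-\frac1{50}\ge 0$ on $[\frac1{100},\frac1{50}]$, so $W\gg1$. Then $J\ll D+\eps$ by~\eqref{eq:VW}, and for $c_1$ large enough every point of $Z$ satisfies the required inequality.
\end{proof}

\section{The local upper bound}\label{sec:local}

In this section, we consider two curves with standard projections $(E_1,\pi_1)$, $(E_2,\pi_2)$ and a point $A$ of $E_2$, all defined over a field $F$ of characteristic~$0$, such that
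\begin{equation}\label{eq:pos}
\pi_1(O)=\infty=\pi_2(A)\qquad\text{and}\qquad2A\ne O.
\end{equation}
We say that a pair of geometric points $(P,Q)\in E_1\times E_2$ is \emph{matched} if $\pi_1(P)=\pi_2(Q)\ne\infty$.

\subsection{A quadratic relation}

\begin{lemm}\label{lem:quad}
Choose Weierstrass equations over $F$, with coordinates $x_i$ and discriminants $\Delta_i$. There is a unique polynomial $f\in F[X]$ such that every matched pair satisfies
\begin{equation}\label{eq:quad}
x_2(Q+A)+x_2(Q-A)=f(x_1(P)).
\end{equation}
It has degree exactly~$2$. If $\kappa$ is its leading coefficient, the element
\[\Theta=\kappa^6\Delta_1^2/\Delta_2\in F^*\]
does not depend on the equations and is unchanged by extension of $F$.
\end{lemm}

\begin{proof}
The left-hand side is an even function of $Q$, hence a rational function of $\pi_2(Q)$. Since $A\ne-A$, it has double poles at $\pm A$ and no other pole, while $\pi_2$ has simple poles at $\pm A$. It is therefore a polynomial of degree~$2$ in $\pi_2(Q)=\pi_1(P)$. Finally, $\pi_1$ is a polynomial of degree~$1$ in $x_1$, because its polar divisor is $2(O)$. Uniqueness is clear.

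A change of equations replaces $x_i$ by $w_i^2x_i+r_i$ and $\Delta_i$ by $w_i^{12}\Delta_i$. It multiplies $\kappa$ by $w_2^2/w_1^4$, and so leaves $\Theta$ fixed.
\end{proof}

\subsection{The leading coefficient}

For the rest of this section, $F=k$ and both equations are normalized. We fix $N\ge N_0$ matched pairs $(P_a,Q_a)$ with distinct images in $\PP^1$, and we set
\[D=D(\{P_1,\dots,P_N\})+D(\{Q_1,\dots,Q_N\}).\]
Both terms are nonnegative, so Lemmas~\ref{lem:discs} and~\ref{lem:count} hold for each of the two sets with this value of $D$.

\begin{lemm}\label{lem:crude}
We have $\log|\kappa|\le J_1/25+O(D+\eps)$.
\end{lemm}

\begin{proof}
Write the roots of $f$ as $x_1(R)$ and $x_1(R')$, with $R,R'\in E_1(k)\setminus\{O\}$. Set $T=c_1(D+\eps)$. Since $\frac1{50}>\frac6{400}$, Lemma~\ref{lem:count} shows that one of our pairs $(P,Q)$ satisfies $J_1\|t(P)\|\le J_1/50+T$ together with the six inequalities
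\[\rho(P\pm R)\le T,\qquad\rho(P\pm R')\le T,\qquad\rho(Q\pm A)\le T.\]
We bound $f(x_1(P))$ from below by Lemma~\ref{lem:est}, iv), and from above by~\eqref{eq:quad}:
\[\log|\kappa|-J_1/25-6T-O(\eps)\le\log|f(x_1(P))|\le2T+\eps\log2.\qedhere\]
\end{proof}

The next lemma will remove the term $O(\eps)$.

\begin{lemm}\label{lem:fine}
For every $Y>0$ there is $\eta>0$, depending only on $Y$, with the following property. If $k=\CC$, $J_1\le Y$ and $|\kappa|>1$, then $D\ge\eta$.
\end{lemm}

\begin{proof}
Let $r>0$ be smaller than a suitable absolute constant, and assume for the moment that $N\ge2/r^2$. Consider the three discs of radius $r$ in $E_1(\CC)$ centred at $2r$, $5r$ and $8r$. By Lemma~\ref{lem:est}, ii), the values of $(2\pi r)^2|x_1|$ on these discs lie within $O(r^2)$ of the disjoint intervals
\[[\tfrac19,1],\qquad[\tfrac1{36},\tfrac1{16}],\qquad[\tfrac1{81},\tfrac1{49}].\]
The images of the discs under $x_1$ are thus at mutual distance at least $2\gamma r^{-2}$, for an absolute constant $\gamma>0$. Each root of $f$ is at distance less than $\gamma r^{-2}$ from at most one of these images. Hence, on one of the three discs, say $U$, we have $|f(x_1)|\ge\gamma^2r^{-4}$.

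If $P_a\in U$, then \eqref{eq:quad} shows that one of the two numbers $|x_2(Q_a\pm A)|$ is at least $\frac12\gamma^2r^{-4}$. By Lemma~\ref{lem:est}, ii), the point $Q_a$ lies within distance $\gamma'r^2$ of $A$ or of $-A$, for an absolute constant $\gamma'\ge1$. Applying Lemma~\ref{lem:discs} first on $E_1$ and then on $E_2$, we find
\[\frac{r^2}Y\ll\frac{\sharp\{a:P_a\in U\}}N+\sqrt D\ll r^4+\sqrt D.\]
Now fix $r$, in terms of $Y$ only, so small that this forces $\sqrt D\gg r^2/Y$. This settles the case $N\ge2/r^2$. If $N<2/r^2$, then $D\ge1/\sqrt N>r/2$.
\end{proof}

\begin{prop}\label{prop:local}
There is an absolute constant $c_2>0$ such that
\[\log|\Theta|\le-\tfrac32J_1+J_2+c_2D.\]
\end{prop}

\begin{proof}
By~\eqref{eq:J}, we have
\begin{equation}\label{eq:theta}
\log|\Theta|\le6\log|\kappa|-2J_1+J_2+\tfrac32\eps.
\end{equation}
If $|\kappa|\le1$, the result follows from $J_1\ge5\eps$. Assume that $|\kappa|>1$. Lemma~\ref{lem:crude} and~\eqref{eq:theta} give an absolute constant $C>0$ such that
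\[\log|\Theta|\le-\tfrac74J_1+J_2+CD+C\eps.\]
This suffices if $C\eps\le J_1/4$. Otherwise $k=\CC$ and $J_1\le4C$. Lemma~\ref{lem:fine} with $Y=4C$ then gives $C\eps\le CD/\eta$.
\end{proof}

\section{Small points and torsion points}\label{sec:global}

In this last section, we sum Proposition~\ref{prop:local} over the places of a number field and deduce the theorems of the introduction. For two curves over $\Qbar$, we set $H=\max(1,h(j_1),h(j_2))$.

\begin{theo}\label{th:main}
There are absolute constants $c>0$ and $M$ such that, for all elliptic curves with standard projections $(E_1,\pi_1)$, $(E_2,\pi_2)$ over $\Qbar$ with $\pi_1(E_1[2])\ne\pi_2(E_2[2])$, at most $M$ points $s\in\PP^1(\Qbar)$ satisfy $h_1(s)+h_2(s)\le cH$.
\end{theo}

\begin{proof}
Set $H_i=\sum_vn_vJ_{i,v}$, where $v$ runs through the places of a number field over which $E_i$ is defined. This sum does not depend on the field. By~\eqref{eq:J}, we have $H_i\ge5$ and $H_i=h(j_i)+O(1)$. Number the curves so that $H_1\ge H_2$. Then $H_1\gg H$.

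The two branch sets are different and have four elements each. Hence there is $P_0\in E_1[2]$ such that $\pi_1(P_0)\notin\pi_2(E_2[2])$. Replace $\pi_1$ by the standard projection $P\mapsto\pi_1(P+P_0)$, which has the same branch set and defines the same height $h_1$. After a change of coordinate on $\PP^1$, condition~\eqref{eq:pos} holds for some $A\in E_2(\Qbar)$.

Let $N$ be the least integer with $N\ge N_0$ and $\sqrt N\ge8c_2$. Take any distinct points $s_1,\dots,s_N\in\Qbar$ and lift them to matched pairs $(P_a,Q_a)$. Let $K$ be a number field over which all these data are defined, so that $\Theta\in K^*$. For each place $v$ of $K$, embed $K$ in the corresponding field $k$, and let $D_v$ be the number $D$ of Section~\ref{sec:local}. By Lemma~\ref{lem:quad}, we may compute $\Theta$ with the equations normalized at $v$. The product formula and Proposition~\ref{prop:local} give
\[0=\sum_vn_v\log|\Theta|_v\le-\frac32H_1+H_2+c_2\sum_vn_vD_v\le-\frac{H_1}2+c_2\sum_vn_vD_v.\]

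On the other hand, $\hat h(P_a-P_b)\le2\hat h(P_a)+2\hat h(P_b)=h_1(s_a)+h_1(s_b)$, and likewise on $E_2$. By (N4), it follows that
\[\sum_vn_vD_v\le\frac2N\sum_{a=1}^N\big(h_1(s_a)+h_2(s_a)\big)+\frac{2H_1}{\sqrt N}.\]
Since $\sqrt N\ge8c_2$, the two inequalities yield
\[\frac1N\sum_{a=1}^N\big(h_1(s_a)+h_2(s_a)\big)\ge\frac{H_1}{8c_2}.\]
Thus fewer than $N$ points $s\ne\infty$ satisfy $h_1(s)+h_2(s)<H_1/(8c_2)$. As $H_1\gg H$, the theorem follows with $M=N$.
\end{proof}

To pass to the pairing, we use the following result of C.~Petsche, L.~Szpiro and T.~Tucker \cite[Theorem~1]{PST}. Let $\varphi$ and $\psi$ be rational maps of degree at least~$2$ over a number field, with canonical heights $h_\varphi$ and $h_\psi$. If $(s_n)$ is a sequence of distinct points of $\PP^1(\Qbar)$ such that $h_\varphi(s_n)\to0$, then $h_\psi(s_n)\to\la\varphi,\psi\ra$. For the agreement of this pairing with the mutual energy of~\cite{FRL}, see \cite[Theorem~9]{Fili}.

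\begin{coro}\label{cor:gap}
Under the hypotheses of Theorem~\ref{th:main}, we have $\la L_1,L_2\ra\ge cH\ge c$.
\end{coro}

\begin{proof}
Take distinct points $s_n$ in the infinite set $\pi_1(E_1[\infty])$. Then $h_1(s_n)=0$, so $h_2(s_n)>cH$ with at most $M$ exceptions. Let $n$ tend to infinity.
\end{proof}

\begin{rema}
In \cite[\S6]{Poi}, the branch sets are written $\{a_1,a_2,a_3,\infty\}$ and $\{b_1,b_2,b_3,0\}$ with $a_i,b_i\in\Qbar^*$, and the energy is also bounded below in terms of
\[H'=1+h([a_1:a_2:a_3:b_1:b_2:b_3]).\]
We recover this bound too: after decreasing $c$, one may replace $H$ by $H'$ in Theorem~\ref{th:main}, and hence in Corollary~\ref{cor:gap}.

Indeed, let $\gamma_i$ be a homography taking the branch set of $\pi_i$ to a set $\{0,1,\infty,\ell_i\}$. Then $h(\ell_i)\ll H$, and the usual comparison of naive and canonical heights in the Legendre family \cite[Theorem~3.1]{CS} gives $h\circ\gamma_i=h_i+O(H)$. Suppose that three distinct points satisfy $h_1+h_2\le y$. Then $\gamma_1\gamma_2^{-1}$ maps three points of height $O(H+y)$ to three such points, so it has height $O(H+y)$. The same bound follows for the images of all the branch points under $\gamma_1$, and then for their cross-ratios $a_i/b_1$ and $b_i/b_1$. Thus $H'\le C(H+y)$ for an absolute constant $C$. For $y=\min(1,c)H'/(2C)$, this gives $H'\le2CH$. Hence $y\le cH$, and Theorem~\ref{th:main} applies.
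\end{rema}

\begin{coro}\label{cor:BFT}
Let $F$ be an algebraically closed field of characteristic~$0$. For all elliptic curves with standard projections $(E_1,\pi_1)$, $(E_2,\pi_2)$ over $F$ with $\pi_1(E_1[2])\ne\pi_2(E_2[2])$, we have
\[\sharp\big(\pi_1(E_1[\infty])\cap\pi_2(E_2[\infty])\big)\le M.\]
\end{coro}

\begin{proof}
For $F=\Qbar$, this follows from Theorem~\ref{th:main}, since $h_1+h_2$ vanishes on the intersection.

In general, suppose that the intersection contains $M+1$ distinct points $s_a=\pi_1(P_a)=\pi_2(Q_a)$, with $P_a$ and $Q_a$ torsion. Choose Weierstrass equations and write $\pi_i=\gamma_i\circ x_i$, where $\gamma_i$ is a homography. There is a finitely generated $\Qbar$-subalgebra $S$ of $F$ over which the $E_i$ are elliptic curves, the $\gamma_i$ are invertible, and the $P_a$, the $Q_a$ and the $2$-torsion points are sections. After inverting one more element of $S$, any two distinct points among the $s_a$ and the branch points define disjoint sections of $\PP^1_S$.

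Reduce modulo a maximal ideal of $S$, whose residue field is $\Qbar$. The branch sets remain different, the $s_a$ remain distinct, and the $P_a$ and $Q_a$ remain torsion. This contradicts the case $F=\Qbar$.
\end{proof}

\end{document}
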